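\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs,float}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
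\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\nn}{\mathsf n}
\newcommand{\ee}{\mathsf e}
\newcommand{\vs}{\varsigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Blow-up from smooth data for Oldroyd-B]{Finite-time blow-up from smooth data for the two-dimensional Oldroyd-B system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth solutions of the incompressible Oldroyd-B system with positive viscosity and no stress diffusion can become singular in finite time, already in two dimensions. There is no force and no boundary, and the relaxation coefficient is any nonnegative number. The fluid starts from rest. The initial stress belongs to every Sobolev space and can be arbitrarily small in $H^\theta$ for any $\theta<1$. As in the small-data theory, the stress is an arbitrary symmetric tensor. In our examples the conformation tensor fails to be positive definite on a small disc, and the positive definite case is not settled here. On the torus and without relaxation, an arbitrarily small violation of positivity suffices. The singularity is built from infinitely many thin shear layers. The main new ingredient is an energy identity for the linearized system, in which the strain and the elastic stress appear only through their sum.
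\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The model}
We consider the incompressible Oldroyd-B system \cite{Old}
\begin{equation}\label{eq:OB}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\nu_1\dv\tau,\\
\partial_t\tau+u\cdot\nabla\tau+a\tau+Q(\tau,\nabla u)=\nu_2D(u),\\
\dv u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0),
\end{cases}
\end{equation}
with $\nu,\nu_1,\nu_2>0$ and $a\ge0$. The unknowns are the velocity $u$, the pressure $P$ and the symmetric stress $\tau$. We use the convention $(\nabla u)_{ij}=\partial_ju^i$, write $D$ and $W$ for the symmetric and skew parts of $\nabla u$, and set
\[
Q(\tau,\nabla u)=\tau W-W\tau+b(D\tau+\tau D).
\]
The upper-convected model, which is the Oldroyd-B fluid in the strict sense, has $b=-1$. The lower-convected model has $b=1$. We treat these two cases. The \emph{conformation tensor} is
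\[
\mathsf C=\Id-\frac{2b}{\nu_2}\tau .
\]
Table~1 recalls the known results on the lifespan of solutions that are closest to ours.

\begin{table}[H]
\centering\small
\caption{Representative results on the lifespan of solutions.}
\begin{tabular}{@{}p{0.36\textwidth}p{0.58\textwidth}@{}}
\toprule
Setting & Result\\
\midrule
small data, $a>0$ & global strong solutions \cite{GS,CM}\\
small data, $a=0$ & global strong solutions \cite{Zhu,CH}; sharp decay \cite{CFLW}\\
large data & local solutions and blow-up criteria \cite{GS,CM,LMZ}\\
large data, $b=0$ & global weak solutions \cite{LM}\\
large data, stress diffusion added & global regularity in two dimensions for $\mathsf C\ge0$ \cite{CK}\\
data without decay at infinity & explicit singular solutions \cite{ZGH}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The large-data problem and the stationary stresses}
For $a=0$, Chen, Fei, Liu and Wu \cite{CFLW} recently characterized the decay of small solutions. Their analysis is organized around the stationary states $(0,K)$, where $\dv K$ is a gradient. Like the global theory on which it rests, it requires the stress to be small in a critical norm.

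The basic question behind these results is whether smallness is needed for global regularity. To our knowledge, no smooth solution of \eqref{eq:OB} with $b=\pm1$ and square-integrable data was known to break down in two dimensions. For the closely related Hookean system the large-data problem is recorded as open in \cite{WXYY}. In two dimensions the Navier-Stokes equations are globally regular, so any singularity has to be produced by the stress.

We show that singularities do occur. They can start arbitrarily close to the simplest stationary stresses, the isotropic ones.

\subsection{Main results}
Let $\T^d=(\R/2\pi\mathbb Z)^d$ and $H^\infty=\bigcap_mH^m$. Solutions in $C([0,T);H^\infty)$ are unique, by the usual $L^2$ estimate for the difference of two solutions.

\begin{theorem}\label{thm:main}
Let $\Omega=\R^2$ or $\T^2$, $b=\pm1$, $\nu,\nu_1,\nu_2>0$ and $a\ge0$. Let $T>0$ satisfy $aT\le1$ and $\nu_1\nu_2T\le\nu/500$. For every $\varepsilon>0$ and $0\le\theta<1$ there is a symmetric $\tau_0\in H^\infty(\Omega)$ with
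\[
\|\tau_0\|_{H^\theta}\le\varepsilon,\qquad |\tau_0(x)|\le\varepsilon\quad\text{for }|x|\ge\varepsilon,
\]
such that the solution of \eqref{eq:OB} with data $(0,\tau_0)$ belongs to $C([0,T);H^\infty)$ and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textbf{Blow-up.} Along one particle path, the least eigenvalue of $\mathsf C$ tends to $-\infty$ as $t\uparrow T$. In particular,
\[
\lim_{t\uparrow T}\|\tau(t)\|_{L^\infty}=\infty,\qquad \int_0^T\|\nabla u(t)\|_{L^\infty}\,dt=\infty .
\]
\item \textbf{Bounds up to the singular time.} For every $2\le p<\infty$,
\[
\sup_{0\le t<T}\bigl(\|u(t)\|_{W^{1,p}}+\|\tau(t)\|_{L^p}\bigr)<\infty .
\]
\end{enumerate}
\end{theorem}

For $c\in\R$, let $\tau_c$ be the constant stress with $\mathsf C=c\,\Id$. If $a=0$, then $(0,\tau_c)$ is stationary.

\begin{theorem}\label{thm:torus}
Let $d\ge2$, $b=\pm1$, $a=0$ and $c\le0$. Every neighborhood of $\tau_c$ in $C^\infty(\T^d)$ contains a symmetric $\tau_0$ such that the solution with data $(0,\tau_0)$ satisfies $\|\tau(t)\|_{L^\infty}\to\infty$ in finite time.
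\end{theorem}

\begin{remark}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The small-data theorems cited above allow any symmetric $\tau_0$, and Theorem~\ref{thm:main} answers the large-data question in that setting. However, the derivation of the model from polymer kinetics gives $\mathsf C>0$, a condition that the flow preserves \cite{Hul}. Our data violate it inside the disc $|x|<\varepsilon$, and the proof uses this in an essential way. We do not decide whether smooth data with $\mathsf C>0$ can blow up.
\item Subtracting $\tau_c$ replaces $\nu_2$ by $c\nu_2$. For $c>0$, perturbing $\tau_c$ is therefore the usual small-data problem. Theorem~\ref{thm:torus} covers all other values of $c$, including the boundary point $c=0$ of the positive cone. Loss of positivity is a well-known concern in computations \cite{FK,YLC}. The theorem shows that it can lead to a singularity of the equations themselves.
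\item By \cite{CM}, a planar singularity at time $T$ forces $\int_0^T(\|\tau\|_{L^\infty}+\|\tau\|_{L^2}^2)\,dt=\infty$. Part \textup{(ii)} shows that $L^\infty$ cannot be replaced there by $L^p$ with $2\le p<\infty$.
\item For $a=0$ on $\R^2$, our data satisfy every hypothesis of the global existence theorem of \cite{CH} except smallness; see Remark~\ref{rem:besov}.
\end{enumerate}
\end{remark}

\subsection{Novelty and strategy of the proof}
Cascades in which each layer amplifies a finer one were introduced by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ1,CMZ2}. Our overall scheme follows the unforced Euler construction of OpenAI \cite{OAI}, as presented in \cite{Zh1}. See also \cite{ABC} for the periodic case and \cite{Zh2,Dai} for porous media. One adds a layer to an exact solution, expands to high order, corrects to a new exact solution, and sums the changes of the initial data. The idea of choosing corrections by a boundary value problem in time for the displacement, under a one-sided bound, also comes from \cite{OAI,Zh2}. There the bound concerns the pressure Hessian. The following points are specific to the present problem.

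\begin{enumerate}[label=\textup{(\roman*)}]
\item \textbf{An amplification that viscosity does not suppress.}
Let $\sigma$ be the conformation tensor, rescaled to have the units of a rate. A thin shear layer with normal $\nn$ grows at the rate $-\nn\cdot\sigma\nn$, whatever its thickness. Suppose that $\sigma$ has an eigenvalue $-M$. When the layer reaches a shear strain $\gamma\gg1$, it carries an eigenvalue close to $-M\gamma^2$, but its velocity gradient is only of size $M\gamma$. The next layer therefore grows much faster than the flow can turn it.

\item \textbf{The total stress identity.}
A forward Gronwall estimate for the errors would lose as much as the layer gains. In two dimensions, the linearized energy identity contains the strain and the stress only through $\Pi=2D+\sigma$ (Lemma~\ref{lem:identity}). Across a layer their shear components cancel, and the large remaining component of $\Pi$ is negative. An upper bound for $\Pi$ thus survives the cascade. It gives polynomial bounds for the inverse of the linearized operator (Proposition~\ref{prop:inverse}). A singular time weight absorbs the memory term caused by relaxation.

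\item \textbf{Single layers in place of wave packets.}
The stress is quadratic in the deformation gradient, so an oscillating packet would create a large mean stress at any frequency. We use one layer of thickness $\delta$ at each stage. It acts on the surrounding fluid like a weak line force, and we treat it by an inner and outer expansion (Proposition~\ref{prop:expansion}). The polynomial bounds remain valid after the layer is added. Hence no control of the constants in terms of the order of the expansion is needed.
\end{enumerate}

\subsection{Notation and organization}
A dot denotes a time derivative, $v^\perp=(-v^2,v^1)$, and $v\otimes w=vw^\top$. We write $\|\cdot\|_2$ and $\ip\cdot\cdot$ for the norm and the pairing of $L^2(\Omega)$, using the Frobenius product for matrices. The pointwise norm $|\cdot|$ of a matrix is its operator norm. The Fourier multiplier with symbol $e^{\rho|\xi|}$ is denoted by $e^{\rho|\nabla|}$.

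Section~\ref{sec:linear} treats the linearized system. Section~\ref{sec:layer} constructs one layer. Section~\ref{sec:proof} corrects it to an exact solution and proves the two theorems. The product estimates are in Appendix~\ref{app}.

\section{The linearized system with two-point conditions}\label{sec:linear}

\subsection{Lagrangian formulation}
For $2\times2$ matrices the cofactor map is linear and multiplicative, and $\cof E=-E^\top$ if $\tr E=0$. Hence, if $(u,\tau)$ solves \eqref{eq:OB} with $b=-1$, then $u$ and $-\cof\tau=\tau-(\tr\tau)\Id$ solve it with $b=1$ and a modified pressure. The two conformation tensors have the same eigenvalues. We may therefore take $b=-1$.

Write physical time as $T(1+t)$ with $t\in I=[-1,0]$, and multiply $u$ by $T$. From now on $a$ stands for $aT$, so that $0\le a\le1$. Set
\begin{equation}\label{eq:param}
\varrho=\frac1{\nu T},\qquad G=\frac{\nu_1\nu_2T}{2\nu},\qquad \mu=aG,\qquad \sigma=G\,\mathsf C .
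\end{equation}
With $D_t=\partial_t+u\cdot\nabla$, system \eqref{eq:OB} becomes
\begin{equation}\label{eq:scaled}
\varrho D_tu=\dv(\nabla u-p\Id+\sigma),\qquad
D_t\sigma=\nabla u\,\sigma+\sigma\nabla u^\top-a\sigma+\mu\Id,\qquad \dv u=0 .
\end{equation}

Our unknown is a triple $U=(X,p,\Sigma)$ of functions of $(t,y)\in I\times\Omega$. Here $X$ is the position of the particle with label $y$, and $\Sigma$ is a symmetric matrix. Put
\[
F=\nabla X,\qquad \cA=\cof F,\qquad S=\dot F\cA^\top\cA-p\cA+F\Sigma,
\]
and define
\begin{equation}\label{eq:N}
\cN(U)=(\cN_1,\cN_2,\cN_3)=\bigl(\varrho\ddot X-\dv S,\ \det F-1,\ \dot\Sigma+a\Sigma-\mu\cA^\top\cA\bigr).
\end{equation}
This is a cubic polynomial in $U$. It vanishes at $U_\infty=(\id,0,G\Id)$. Since $\dv\cA=0$, it depends on $p$ only through $\nabla p$.

For an integer $s\ge0$, let $\cZ^s=H^1(I;H^{s+1})\cap H^2(I;H^{s-1})$. The space $\cX^s$ of triples $Z=(\zeta,q,\vs)$ and the space $\cY^s$ of triples $(f,h,k)$ have the norms
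\begin{align*}
\|Z\|_{\cX^s}&=\|\zeta\|_{\cZ^s}+\|\nabla q\|_{L^2H^{s-1}}+\|\vs\|_{H^1H^s},\\
\|(f,h,k)\|_{\cY^s}&=\|f\|_{L^2H^{s-1}}+\|\nabla\Delta^{-1}h\|_{\cZ^s}+\|k\|_{L^2H^s}.
\end{align*}
Here $h$ is the divergence of an element of $\cZ^s$, and pressures are taken modulo functions of time. The subspaces $\cX^s_0$ and $\cY^s_0$ are defined respectively by
\[
\dot\zeta(-1)=0,\quad \zeta(0)=0,\quad \vs(0)=0
\qquad\text{and}\qquad \dot h(-1)=0,\quad h(0)=0 .
\]
We also use the space-time norm $[Z]_m=\|(\zeta,\nabla q,\vs)\|_{H^m(I\times\Omega)}$ and the abbreviations
\begin{gather*}
\Theta_s(U)=2+\varrho+\varrho^{-1}+G+\|U-U_\infty\|_{\cX^s},\qquad [U]_m=[U-U_\infty]_m,\\
U(0)=\bigl(X(0)-\id,\ 0,\ \Sigma(0)-G\Id\bigr).
\end{gather*}

We call $U$ \emph{admissible} if $\Theta_5(U)<\infty$, $\det F=1$ and $\dot X(-1)=0$. Each $X(t)$ is then a local diffeomorphism at bounded distance from the identity, hence an area-preserving diffeomorphism. Moreover $\cA=F^{-\top}$ and $|F^{-1}|=|F|$. We do not require $X(-1)=\id$. We regard
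\[
A=\dot FF^{-1},\qquad \sigma=F\Sigma F^\top,\qquad \Pi=A+A^\top+\sigma
\]
as functions of $(t,y)$, and a bar denotes composition with $X(t)^{-1}$. If $\cN(U)=0$, the Piola identity shows that $u=\dot X\circ X^{-1}$, $\bar p$ and $\bar\sigma$ solve \eqref{eq:scaled}, with $u(-1)=0$.

Let $L_U$ be the derivative of $\cN$ at $U$. Its second component is $\dv(\cA^\top\zeta)$. For admissible $U$ with $\Theta_s(U)<\infty$, it maps $\cX_0^s$ to $\cY_0^s$ by Lemma~\ref{lem:product}.

\subsection{The total stress identity}
For an admissible $U$ and a divergence-free $\eta\in H^1(\Omega)$, set
\[
\cQ_t(\eta)=\int_\Omega\Bigl(\tr\bigl(\nabla\eta\,\bar\Pi\,\nabla\eta^\top\bigr)-\nabla\bar p\cdot(\eta\cdot\nabla\eta)\Bigr)dx .
\]
If $g$ is bounded and Lipschitz, an integration by parts gives
\begin{equation}\label{eq:null}
-\int\nabla g\cdot(\eta\cdot\nabla\eta)\,dx=\int g\,\tr\bigl((\nabla\eta)^2\bigr)\,dx .
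\end{equation}

\begin{lemma}\label{lem:identity}
Let $U$ be admissible, $Z\in\cX^0$ and $L_UZ=(f,0,k)$. Put $E=\nabla\zeta\,F^{-1}$. Then
\begin{equation}\label{eq:identity}
\ip f\zeta=\varrho\ip{\ddot\zeta}\zeta+\frac12\frac d{dt}\|E\|_2^2+\cQ_t(\bar\zeta)+\ip{F\vs F^\top}E .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\bar\zeta=\bar E$ and $\tr E=\dv(\cA^\top\zeta)=0$. The variations of $F$ and $\cA$ are $EF$ and $-E^\top\cA$. The pressure terms in $f$ are therefore $\cA\nabla q-E^\top\cA\nabla p$. The first is orthogonal to $\zeta$, and the second gives the pressure term of $\cQ_t(\bar\zeta)$.

Let $S_1$ be the variation of $\dot F\cA^\top\cA+F\Sigma$. Then $S_1:\nabla\zeta=S_1F^\top:E$, and
\[
S_1F^\top=\dot E+EA-AE-AE^\top+E\sigma+F\vs F^\top .
\]
Traceless $2\times2$ matrices satisfy $AE+EA=\tr(AE)\Id$ and $E^2=-(\det E)\Id$. The first relation gives $-AE:E=EA:E$. The second gives $AE^\top:E=\tr(AE^\top E^\top)=0$. Thus
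\[
(EA-AE-AE^\top+E\sigma):E=\tr(E\,\Pi\,E^\top),
\]
and \eqref{eq:identity} follows.
\end{proof}

\begin{definition}
For admissible $U$, let $\lambda(U)$ be the least $\lambda\ge0$ such that
\begin{align}
|t|\,\cQ_t(\eta)&\le\lambda\bigl(\|\nabla\eta\|_2^2+\varrho\|\eta\|_2^2\bigr),\label{eq:lam1}\\
100\,\mu\,|t'|^{6/5}\,|F(t,y)F(t',y)^{-1}|^2&\le\lambda .\label{eq:lam2}
\end{align}
The first condition is required for almost every $t$ and every divergence-free $\eta\in H^1$. The second is required for all $y$ and all $-1\le t\le t'\le0$.
\end{definition}

\subsection{Polynomial bounds for the inverse}
In the next proposition $U$ need not be a solution.

\begin{proposition}\label{prop:inverse}
Let $s\ge0$, and let $U$ be admissible with $\lambda(U)\le1/8$ and $\Theta:=\Theta_{\max(s,5)}(U)<\infty$. Then $L_U:\cX_0^s\to\cY_0^s$ is an isomorphism. Its inverse has norm at most $\Theta^{C_s}$, where $C_s$ depends only on $s$.
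\end{proposition}

\begin{proof}
We take $s=0$ until the last step.

\emph{Step 1: Reduction.}
Let $Z\in\cX_0^0$ and $L_UZ=(f,h,k)$. Put $R=\nabla\Delta^{-1}h$. The triple $(FR,0,0)$ belongs to $\cX_0^0$, and the second component of its image is $h$. We subtract it from $Z$. We then subtract a triple $(0,0,\vs_0)$, obtained by integrating an ordinary differential equation from $t=0$, to remove the third component. At the cost of a factor $\Theta^C$, we may thus assume $h=k=0$. Write $\|f\|=\|f\|_{L^2H^{-1}}$. The third equation now gives
\begin{equation}\label{eq:memory}
\vs(t)=\mu\int_t^0e^{a(t'-t)}\bigl(F^{-1}(E+E^\top)F^{-\top}\bigr)(t')\,dt' .
\end{equation}

\emph{Step 2: The weighted estimate.}
Set
\[
w=|t|^{-1/2},\qquad \mathcal D^2=\int_Iw\|\dot\zeta\|_2^2\,dt,\qquad \mathcal E^2=\int_I|t|^{-3/2}\|E\|_2^2\,dt .
\]
We have $\dot\zeta\in C(I;L^2)$, $\|\zeta(t)\|_2=O(|t|)$ and $\|E(t)\|_2^2=O(|t|)$. Hence these integrals are finite, and no boundary term arises at $t=0$ below. Multiply \eqref{eq:identity} by $-w$ and integrate. Since $\dot\zeta(-1)=0$, we obtain
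\begin{align*}
-\int_Iw\ip f\zeta={}&\varrho\Bigl(\mathcal D^2+\int_I\dot w\ip{\dot\zeta}\zeta\Bigr)+\frac14\mathcal E^2+\frac12\|E(-1)\|_2^2\\
&-\int_Iw\,\cQ_t(\bar\zeta)-\int_Iw\ip{F\vs F^\top}E .
\end{align*}
Hardy's inequality gives $\int_I|t|^{-5/2}\|\zeta\|_2^2\le\frac{16}9\mathcal D^2$. Together with \eqref{eq:lam1}, it yields
\[
\Bigl|\int_I\dot w\ip{\dot\zeta}\zeta\Bigr|\le\frac23\mathcal D^2,\qquad
\int_Iw\,\cQ_t(\bar\zeta)\le\frac18\mathcal E^2+\frac29\varrho\mathcal D^2 .
\]
By \eqref{eq:memory}, \eqref{eq:lam2} and the Cauchy-Schwarz inequality,
\[
\|F\vs F^\top(t)\|_2\le\frac{2e}{800}\int_I|t'|^{-6/5}\|E(t')\|_2\,dt'\le\frac{2e\sqrt{10}}{800}\,\mathcal E\le\frac{\mathcal E}{16}.
\]
Also $\int_Iw\|E\|_2\le\mathcal E$. Altogether,
\[
\frac\varrho9\mathcal D^2+\frac1{16}\mathcal E^2\le\|f\|\,\|w\zeta\|_{L^2H^1}\le\Theta^C\|f\|(\mathcal D+\mathcal E).
\]
It follows that
\begin{equation}\label{eq:low}
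\|\dot\zeta\|_{L^2L^2}+\|\zeta\|_{L^\infty L^2}+\|\nabla\zeta\|_{L^2L^2}+\|\vs\|_{H^1L^2}\le\Theta^C\|f\| .
\end{equation}

\emph{Step 3: The remaining norms.}
Test the first equation with $v=\dot\zeta-A\zeta=F\partial_t(\cA^\top\zeta)$. The field $\cA^\top v$ is divergence-free, so $q$ drops out. The inertial term is
\[
\frac\varrho2\|\dot\zeta(0)\|_2^2+\varrho\int_I\ip{\dot\zeta}{\partial_t(A\zeta)}\ge-\Theta^C\|f\|^2,
\]
by \eqref{eq:low} and $\|\dot A\|_{L^2L^\infty}\le\Theta^C$. The term containing $p$ is at most
\[
\|\nabla p\|_{L^2L^\infty}\|\nabla\zeta\|_{L^\infty L^2}\|v\|_{L^2L^2}\le\Theta^C\|\nabla\dot\zeta\|_{L^2L^2}\|f\| .
\]
Finally, $S_1=\nabla\dot\zeta\,\cA^\top\cA+O(\Theta^C(|\nabla\zeta|+|\vs|))$. Hence
\[
\|\nabla\dot\zeta\,F^{-1}\|_{L^2L^2}^2\le\Theta^C\|f\|\bigl(\|f\|+\|\nabla\dot\zeta\|_{L^2L^2}\bigr),
\]
which gives $\|\nabla\dot\zeta\|_{L^2L^2}\le\Theta^C\|f\|$.

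The equation now bounds $\varrho F\partial_t^2(\cA^\top\zeta)+\cA\nabla q$ in $L^2H^{-1}$. After composition with $X^{-1}$, the first summand is divergence-free and the second is a gradient. The Leray projector is bounded on $H^{-1}$, and composition with $X^{\pm1}$ has norm at most $\Theta^C$ there. Both summands are therefore bounded separately, and $\|Z\|_{\cX^0}\le\Theta^C\|f\|$.

\emph{Step 4: Surjectivity.}
For $0\le\kappa\le1$ let $t_\kappa=-1+\kappa(t+1)$. Replace $U(t)$ by $(X(t_\kappa),\kappa p(t_\kappa),\kappa\Sigma(t_\kappa))$, and $(G,\mu)$ by $(\kappa G,\kappa\mu)$. This gives a norm-continuous family of operators $\cX_0^0\to\cY_0^0$. The form $\cQ_t$ becomes $\kappa\cQ_{t_\kappa}$. Since $|t_\kappa|\ge|t|$, conditions \eqref{eq:lam1} and \eqref{eq:lam2} persist, and the estimate above is uniform in $\kappa$.

At $\kappa=0$ the map $X$ is independent of time, and $p$, $\Sigma$ and $\mu$ vanish. After Step~1 and the change of variables $X$, the problem is the nonstationary Stokes system for $\dot\zeta$, with zero data at $t=-1$. It is solvable in $L^2H^1\cap H^1H^{-1}$, and we set $\zeta(t)=-\int_t^0\dot\zeta$. The method of continuity shows that $L_U$ is onto.

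\emph{Step 5: Higher derivatives.}
Assume the result for $s$, and suppose that $L_UZ\in\cY_0^{s+1}$. Then
\[
L_U\partial_iZ=\partial_i(L_UZ)-(\partial_iL_U)Z .
\]
By Lemma~\ref{lem:product}, the operator $\partial_iL_U$ maps $\cX^s$ to $\cY^s$, with norm bounded by a power of $\Theta_{\max(s+1,5)}(U)$. Spatial derivatives preserve the endpoint conditions. The same argument with difference quotients proves the result for $s+1$.
\end{proof}

\subsection{Higher regularity}

\begin{corollary}\label{cor:reg}
For every $m$ there are $m'$ and $C_m$ such that the following holds for each admissible solution of $\cN(U)=0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $[U]_m\le\Theta_{m'}(U)^{C_m}$.
\item If $\lambda(U)\le1/8$ and $\Theta_5(U)+\|e^{|\nabla|/\Lambda}U(0)\|_2\le\Lambda$ for some number $\Lambda$, then $[U]_m\le\Lambda^{C_m}$.
\item Assume the hypotheses of \textup{(ii)}, and let $\dot h(-1)=0$. Then $L_UZ=(f,h,0)$ has a solution with $\dot\zeta(-1)=0$ and
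\[
[Z]_m\le\Lambda^{C_m}\|(f,\nabla\Delta^{-1}h)\|_{H^{m'}(I\times\Omega)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Write the first equation as $\varrho\ddot X+\cA\nabla p=g$, with $g=\dv(\dot F\cA^\top\cA+F\Sigma)$. Differentiating $\dv(\cA^\top\dot X)=0$ in time gives
\[
\dv(\cA^\top\cA\nabla p)=\dv\bigl(\cA^\top g+\varrho\dot\cA^\top\dot X\bigr).
\]
This equation is elliptic, with polynomially bounded constants. It determines $\nabla p$, and then $\ddot X$, from spatial derivatives of $(X,\dot X,\Sigma)$ at the same time. The third equation determines $\dot\Sigma$. Differentiating these relations repeatedly in time proves (i).

(ii) Suppose that $\Theta_s(U)<\infty$ for some $s\ge5$. Let $Z_\epsilon$ be a spatial difference quotient of $U-U_\infty$. By translation invariance, $L^\epsilon Z_\epsilon=0$, where $L^\epsilon$ is the average of the derivative of $\cN$ over the segment from $U$ to its translate. As $\epsilon\to0$, $L^\epsilon$ tends to $L_U$ in the operator norm from $\cX^s$ to $\cY^s$.

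Subtracting the time-independent triple $(\zeta_\epsilon(0),0,\vs_\epsilon(0))$ from $Z_\epsilon$ gives an element of $\cX_0^s$. Proposition~\ref{prop:inverse} therefore yields
\[
\Theta_{s+1}(U)\le\Theta_s(U)^{C_s}\bigl(1+\|U(0)\|_{H^{s+2}}\bigr).
\]
Since $\|U(0)\|_{H^{s+2}}\le\Lambda^{C_s}$, induction on $s$ and part (i) give the claim.

(iii) Subtract $(F\nabla\Delta^{-1}h,0,0)$ and apply Proposition~\ref{prop:inverse} with large $s$. Time derivatives are recovered from the linearized equations as in (i).
\end{proof}

\section{Thin shear layers}\label{sec:layer}

\subsection{The inductive class}
To a large number $M$ we associate the scales
\begin{equation}\label{eq:scales}
\Lambda=e^{M^{1/210}},\qquad \delta=e^{-M^{1/200}},\qquad t_M=M^{-99/100},\qquad \gamma=M^{1/20},\qquad \ell=\Lambda^{-5}.
\end{equation}
The number $\Lambda$ bounds the given solution. The new layer will have thickness $\delta$, length $\ell$, duration $t_M$ and final shear strain $\gamma$. For every fixed $C$ and all large $M$,
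\begin{equation}\label{eq:order}
M^C\le\Lambda,\qquad \Lambda^C\le\delta^{-1},\qquad e^{-Mt_M/4}\le\delta^C .
\end{equation}

\begin{definition}
The class $\cC(M)$ consists of the admissible solutions of $\cN(U)=0$ such that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\Theta_5(U)+\|e^{|\nabla|/\Lambda}U(0)\|_2\le\Lambda$;
\item $|\sigma(0,0)|=M$, and $-M$ is an eigenvalue of $\sigma(0,0)$;
\item $|A|\le M^{24/25}$ everywhere, and $|F(t,y)F(t',y)^{-1}|^2\le M^{21/20}$ for all $y$ and $t\le t'$;
\item $\lambda(U)\le\frac18-M^{-1/25}$.
\end{enumerate}
\end{definition}

Throughout this section $U\in\cC(M)$ and $M$ is large. Constants, thresholds for $M$ and terms $o(1)$ are independent of $U$, $\varrho$, $G$ and $a$. By Corollary~\ref{cor:reg}, $[U]_m\le\Lambda^{C_m}$ for all $m$. Condition (H4) also implies $\mu\le1$.

Choose a unit vector $e_1$ such that $F(0,0)e_1$ is orthogonal to an eigenvector for $-M$, and let $e_2=e_1^\perp$. From now on, components and derivatives in $y$ refer to this frame. Set
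\[
B=\partial_1X,\qquad \ee=B/|B|,\qquad \nn=\ee^\perp,\qquad \cW=\{(t,y)\in I\times\Omega:\ |t|\le t_M,\ |y|\le\ell\}.
\]
Then $F^\top B^\perp=e_2$ and $|B|^{-1}\le|F|$. Define $\omega$ and $\omega_1$ by
\[
\sigma\nn=-\omega\,\nn+\omega_1\,\ee,\qquad\text{so that}\qquad \omega=-\Sigma_{22}/|B|^2 .
\]
On $\cW$ we have
\begin{equation}\label{eq:frozen}
|B|=(1+o(1))|B(0,0)|,\qquad |\sigma|\le2M,\qquad \omega=(1+o(1))M,\qquad |\omega_1|\le CM^{97/100}.
\end{equation}
Indeed, at $t=0$, condition (H1) shows that $\sigma$ and $B/|B(0,0)|$ vary by $O(\Lambda^{-1})$ over $|y|\le\ell$. In time we use
\[
\dot B=AB,\qquad \dot\sigma=A\sigma+\sigma A^\top-a\sigma+\mu\Id,\qquad |A|\,t_M\le M^{-3/100}.
\]
Thus $\sigma/M$ and $B/|B(0,0)|$ vary by $O(M^{-3/100})$ on $\cW$, which proves \eqref{eq:frozen}.

\subsection{The leading layer}
An \emph{amplitude} of order $m$ is a function $c$ supported in $\cW$ whose space-time derivatives up to order $m$ are bounded by $\Lambda^Ce^{-M|t|/2}$. The exponent $C$ may depend on $m$, but never on $M$. A function supported in $\cW$ is \emph{negligible} if these derivatives are $O(\delta^K)$ for every $K$. The operator
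\[
\cM c(t)=\int_{-1}^te^{-a(t-t')}c(t')\,dt'
\]
is a right inverse of $\partial_t+a$, and it preserves amplitudes.

\begin{lemma}\label{lem:ode}
Let $c$ be an amplitude of order $m$. Let $\alpha_0$ be supported in $|y|\le\ell$, with $\|\alpha_0\|_{C^m}\le\Lambda^C$. There is an amplitude $\alpha$ of order $m$ with $\alpha(0)=\alpha_0$ that solves
\begin{equation}\label{eq:ode}
\dot\alpha-\omega\alpha-\mu|B|^{-2}\cM(|B|^2\alpha)=c
\end{equation}
up to a negligible error. If $c=0$, then $|\alpha|\le2\|\alpha_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
We first work on $[-t_M,0]$, extending $\alpha$ by zero inside $\cM$. The equation reads
\[
\alpha(t)=e^{-\int_t^0\omega}\alpha_0-\int_t^0e^{-\int_t^{t'}\omega}\Bigl(c+\mu|B|^{-2}\cM(|B|^2\alpha)\Bigr)(t')\,dt' .
\]
Use the norm $\sup e^{M|t|/2}|\alpha|$. By \eqref{eq:frozen} we have $\omega\ge M/2$, and the operator acting on $\alpha$ on the right has norm at most $2t_M^2$. The contraction principle gives a solution with the stated bound.

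Each spatial derivative of $\alpha$ solves the same equation, with a source made of derivatives of $c$ and lower derivatives of $\alpha$. Time derivatives are read from \eqref{eq:ode}. By induction, all these derivatives are bounded by $\Lambda^Ce^{-M|t|/2}$.

Finally, multiply $\alpha$ by a fixed smooth function of $t/t_M$ that equals $1$ on $[-1/2,0]$ and vanishes near $-1$. The resulting error is $O(\Lambda^Ce^{-Mt_M/4})$ with its derivatives, hence negligible by \eqref{eq:order}.
\end{proof}

Fix $V_0\in C_c^\infty(-1,1)$ with $V_0'(0)=1$. Fix also a smooth $\chi$ supported in the unit disc, with $0\le\chi\le1$ and $\chi(0)=1$. Let $\alpha^\flat$ be given by Lemma~\ref{lem:ode} with $c=0$ and $\alpha_0=\gamma|B(0,0)|^{-2}\chi(y/\ell)$. Define
\begin{equation}\label{eq:leading}
\zeta^\flat=\delta\,\alpha^\flat\,V_0(y_2/\delta)\,B,\qquad
\vs^\flat=\mu\cM\bigl(\cA_\flat^\top\cA_\flat-\cA^\top\cA\bigr),\qquad
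U^\flat=U+(\zeta^\flat,0,\vs^\flat),
\end{equation}
where $\cA_\flat=\cof\nabla(X+\zeta^\flat)$. The difference $U^\flat-U$ is supported in $\cW\cap\{|y_2|\le\delta\}$.

The next lemma shows that this layer increases the stress and preserves the one-sided bound.

\begin{lemma}\label{lem:geometry}
Let $U'=U^\flat+(\zeta,q_1+q_2,\vs)$ be admissible, and suppose that
\begin{equation}\label{eq:near}
|\zeta|+|\nabla\zeta|+|\nabla\dot\zeta|+|\vs|+|q_1|+|\nabla q_2|\le\delta^{1/2}\quad\text{on }I\times\Omega .
\end{equation}
Then $U'$ satisfies \textup{(H2)--(H4)} with some $M'=(1+o(1))M^{11/10}$ in place of $M$. Moreover $|A'-A|+|\sigma'-\sigma|\le CM^{11/10}$ everywhere, and $\nn\cdot\sigma'\nn\le-M/2$ on $\cW$.
\end{lemma}

\begin{proof}
\emph{Step 1: The new strain and stress.}
Put $\beta=\alpha^\flat V_0'(y_2/\delta)$, $\phi=|B|^2\beta$ and $N=\ee\otimes\nn$. Then $|\phi|\le C\gamma$ and $\phi(0,0)=\gamma$. Up to errors $O(\delta^{1/2}\Lambda^C)$,
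\begin{equation}\label{eq:newF}
F'=F(\Id+\beta\,e_1\otimes e_2)=(\Id+\phi N)F,\qquad A'=A+|B|^2\dot\beta\,N .
\end{equation}
Outside $\cW$, the changes in $A$ and $\sigma$ are therefore $O(\delta^{1/3})$. On $\cW$, equation \eqref{eq:ode} gives $|B|^2\dot\beta=\omega\phi+O(1)$, since $|\cM\phi|\le C\gamma t_M$.

For $t,t'\in[-t_M,0]$ we have $|F(t)F(t')^{-1}|\le2$. By \eqref{eq:newF}, both $F'(t)F'(t')^{-1}$ and $F'(t)F(t')^{-1}$ are then $O(\gamma^2)$. Hence $|F'\vs^\flat F'^\top|\le C\gamma^4t_M\le1$. It follows that, on $\cW$,
\begin{align}
A'&=A+\omega\phi N+O(1),\label{eq:newA}\\
\sigma'&=(\Id+\phi N)\sigma(\Id+\phi N)^\top+O(1)\notag\\
&=\sigma-\omega\phi(N+N^\top)+(2\omega_1\phi-\omega\phi^2)\,\ee\otimes\ee+O(1).\label{eq:newsigma}
\end{align}
These formulas prove the last two assertions of the lemma. At $(0,0)$ they give
\[
\sigma'=-M\gamma^2\,\ee\otimes\ee+O(M\gamma).
\]
So (H2) holds with $M'=|\sigma'(0,0)|=(1+o(1))M^{11/10}$.

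\emph{Step 2: Condition \textup{(H3)}.}
By \eqref{eq:newA}, $|A'|\le CM^{1.05}$, whereas $M'^{24/25}\sim M^{1.056}$. Next let $t\le t'$. By \eqref{eq:newF},
\[
F'(t)F'(t')^{-1}=(\Id+\phi N)(t)\,F(t)F(t')^{-1}\,(\Id-\phi N)(t')+O(\delta^{1/3}).
\]
If $t'\le-t_M$, both outer factors equal $\Id$. If $t\le-t_M\le t'$, the first one does. If $t\ge-t_M$, the whole product is $O(\gamma^2)$. In all cases
\begin{equation}\label{eq:relative}
|F'(t)F'(t')^{-1}|^2\le C\gamma^2M^{21/20}=CM^{1.15},
\end{equation}
whereas $M'^{21/20}\sim M^{1.155}$.

\emph{Step 3: Condition \textup{(H4)}.}
For $t'\le-t_M$, the left side of \eqref{eq:lam2} changes by $O(\delta^{1/4})$. For $t'\ge-t_M$, by \eqref{eq:relative}, it is at most $Ct_M^{6/5}M^{1.15}=CM^{-0.038}\le1/10$.

We turn to \eqref{eq:lam1}. The shear terms in \eqref{eq:newA} and \eqref{eq:newsigma} cancel in the total stress. On $\cW$,
\begin{equation}\label{eq:cancel}
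\Pi'-\Pi=(2\omega_1\phi-\omega\phi^2)\,\ee\otimes\ee+O(1)\le\Bigl(\frac{\omega_1^2}\omega+C\Bigr)\Id\le CM^{94/100}\,\Id .
\end{equation}
Since $|t|\le M^{-99/100}$ on $\cW$, we get $|t|(\Pi'-\Pi)\le CM^{-1/20}\Id$ everywhere.

Next, $|X'^{-1}-X^{-1}|\le\delta^{1/2}\Lambda^C$, and $\Pi$ and $p$ have Lipschitz constants at most $\Lambda^C$. Composing them with $X'^{-1}$ in place of $X^{-1}$ therefore changes them by $O(\delta^{1/3})$ in $L^\infty$. We estimate this change of pressure and the pressure $q_1$ by \eqref{eq:null}. The contribution of $q_2$ is at most $\delta^{1/2}\Lambda^C\|\eta\|_2\|\nabla\eta\|_2$. As $\varrho\ge\Lambda^{-1}$, we conclude that
\[
\lambda(U')\le\max\bigl\{\lambda(U)+CM^{-1/20},\,\tfrac1{10}\bigr\}\le\tfrac18-M'^{-1/25}.\qedhere
\]
\end{proof}

\subsection{Expansion to arbitrary order}

\begin{proposition}\label{prop:expansion}
Given $K$ and $m$, there is $C$ such that the following holds for large $M$. There is a triple $\tilde U=U^\flat+Z^{\rm out}+Z^{\rm in}$ with $\partial_t\tilde X(-1)=0$ and
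\[
\|\cN(\tilde U)\|_{\cY^m}\le\delta^K,\qquad [Z^{\rm out}]_m\le\delta\Lambda^C,\qquad [\tilde U]_n\le\delta^{-n-1}\quad(0\le n\le m).
\]
The triple $Z^{\rm in}=(\zeta,q,\vs)$ is supported in $\cW$, and $\zeta,\dot\zeta,\nabla\zeta,\nabla\dot\zeta,q,\vs$ are bounded by $\delta\Lambda^C$.
\end{proposition}

\begin{proof}
The classes used below have an \emph{order}, namely the number of derivatives for which bounds are required. Each operation loses finitely many derivatives. We suppress the order until Step~5.

\emph{Step 1: Classes of terms.}
Let $\cO$ be the class of functions whose Sobolev norm on $I\times\Omega$ is at most $\Lambda^C$. For a pressure this bound is imposed on the gradient. We normalize such pressures, and $p$ itself, to have mean zero on the unit disc, so that they are bounded there too.

For $k\ge-2$, let $\mathscr V_k$ be the space of smooth functions on $\R$ that vanish on $(-\infty,-1]$ and are polynomials of degree at most $k$ on $[1,\infty)$. For $k<0$ the polynomial is zero, and for $k=-2$ we also require zero integral. Then $\mathscr V_k\subset\mathscr V_{k+1}$, and differentiation is a bijection from $\mathscr V_{k+1}$ to $\mathscr V_k$.

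Let $\cP_j$ be the class of finite sums of terms
\[
\delta^k\,c(t,y)\,V(y_2/\delta),\qquad k\ge j,\quad V\in\mathscr V_k,\quad c\text{ an amplitude}.
\]
The number of terms and the profiles $V$ do not depend on $M$ or $U$. For $j\ge-1$, the definitions give
\begin{equation}\label{eq:rules}
\delta\cP_j\subset\cP_{j+1}\subset\cP_j,\qquad \partial_2\cP_j\subset\cP_{j-1},\qquad \cP_0\,\cP_j\subset\cP_j .
\end{equation}
Each $\cP_j$ is stable under $\partial_t$, $\partial_1$, $\cM$, and multiplication by elements of $\cO$ or by coefficients of $U$. For $j\ge0$, derivatives up to order $j$ of an element of $\cP_j$ are bounded by $\Lambda^C$. Thus
\begin{equation}\label{eq:PinO}
\cP_j\subset\cO\quad\text{at order }j .
\end{equation}

An \emph{approximation} is a triple
\[
\tilde U\in U^\flat+\delta\cO+\delta(\cP_1\times\cP_0\times\cP_0)
\]
with $\partial_t\tilde X(-1)=0$ and $\cN_3(\tilde U)=0$. It has \emph{type} $(i,j)$ if
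\[
\cN_1(\tilde U)\in\delta^i(\cO+\cP_{j-1}),\qquad \cN_2(\tilde U)\in\delta^i(\cO+\cP_j).
\]
After every modification below, we restore $\cN_3=0$ by subtracting $\cM\cN_3$ from $\tilde\Sigma$. This is also how $\vs^\flat$ was defined. Negligible errors are placed in $\delta^i\cO$.

Note that $\zeta^\flat\in\delta\cP_0$, that $\vs^\flat\in\delta\cP_{-1}$, and that $\vs^\flat_{22}=\mu\cM(|B+\partial_1\zeta^\flat|^2-|B|^2)\in\delta\cP_0$. Every approximation therefore satisfies
\begin{equation}\label{eq:coeff}
\tilde F-F,\ \tilde p-p,\ \tilde\Sigma-\Sigma\in\delta(\cO+\cP_{-1}),\qquad
\partial_1\tilde X-B,\ \tilde\Sigma_{22}-\Sigma_{22}\in\delta(\cO+\cP_0).
\end{equation}

\emph{Step 2: The effect of a layer term.}
For any triple, writing $X_n=\partial_nX$, we have
\begin{gather*}
\det F=X_1^\perp\cdot X_2,\qquad
\cA^\top\cA=\begin{pmatrix}|X_2|^2&-X_1\cdot X_2\\-X_1\cdot X_2&|X_1|^2\end{pmatrix},\\
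Se_2=|X_1|^2\dot X_2-(X_1\cdot X_2)\dot X_1-pX_1^\perp+\Sigma_{12}X_1+\Sigma_{22}X_2 .
\end{gather*}
For fixed $X_1$ and $\Sigma_{22}$, the last expression is linear in $(X_2,p,\Sigma_{12})$.

Let $i\ge1$ and $j\ge-1$. Add $\zeta\in\delta^i\cP_{j+1}$ and $q\in\delta^i\cP_j$ to an approximation, or to $U$ itself, and restore $\cN_3=0$. By \eqref{eq:rules} and \eqref{eq:coeff}, the resulting change $\vs$ of the third component lies in $\delta^i\cP_j$. Modulo $\delta^i\cP_{j+1}$,
\[
\partial_1\zeta\equiv0,\qquad \vs_{22}\equiv0,\qquad \vs_{12}\equiv-\mu\cM(B\cdot\partial_2\zeta).
\]
The changes of $\ddot X$ and $\partial_1(Se_1)$ lie in $\delta^i\cP_j$. In the changes of $Se_2$ and $\det F$, the second part of \eqref{eq:coeff} allows us to replace $\partial_1\tilde X$ and $\tilde\Sigma_{22}$ by $B$ and $\Sigma_{22}$, modulo $\delta^i\cP_{j+1}$. Hence $(\cN_1,\cN_2)$ changes by
\begin{equation}\label{eq:effect}
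\bigl(-\partial_2\cL(\partial_2\zeta,q),\ B^\perp\cdot\partial_2\zeta\bigr)\quad\text{modulo }\delta^i(\cP_j\times\cP_{j+1}),
\end{equation}
where
\[
\cL(v,q)=|B|^2\dot v-(B\cdot v)\dot B+\Sigma_{22}v-\mu\cM(B\cdot v)B-qB^\perp .
\]
The operator $\cL$ commutes with multiplication by functions of $y$. Moreover, $\cL(\alpha B,0)$ equals $|B|^2B$ times the left side of \eqref{eq:ode}. Applying \eqref{eq:effect} to $U$ and $\zeta^\flat$, with $(i,j)=(1,-1)$, shows that $U^\flat$ has type $(1,0)$.

\emph{Step 3: Inner corrections.}
Given a vector amplitude $c$ and a scalar amplitude $c'$, the system
\begin{equation}\label{eq:cell}
\cL(v,\pi)=c,\qquad B^\perp\cdot v=c'
\end{equation}
can be solved by amplitudes, up to a negligible error. Indeed, put $v=\alpha B+c'|B|^{-2}B^\perp$. The component of the first equation along $B$ has the form \eqref{eq:ode}. The component along $B^\perp$ then defines $\pi$.

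Suppose that $\tilde U$ has type $(i,j)$, with $i\ge1$, $j\ge-1$ and $i+j\ge1$. Write $V_1$ and $V_2$ for the first and second primitives of a profile $V$ that vanish near $-\infty$. For each term $\delta^{i+j-1}cV$ of $\cN_1(\tilde U)$ with $V\in\mathscr V_{j-1}$, solve \eqref{eq:cell} with right side $(c,0)$ and add
\[
\zeta=\delta^{i+j+1}v\,V_2(y_2/\delta),\qquad q=\delta^{i+j}\pi\,V_1(y_2/\delta).
\]
For each term $\delta^{i+j}c'V$ of $\cN_2(\tilde U)$ with $V\in\mathscr V_j$, solve \eqref{eq:cell} with right side $(0,-c')$ and add
\[
\zeta=\delta^{i+j+1}v\,V_1(y_2/\delta),\qquad q=\delta^{i+j}\pi\,V(y_2/\delta).
\]
By \eqref{eq:effect}, these corrections cancel the terms in question. Since $i+j\ge1$, they belong to $\delta(\cP_1\times\cP_0\times\cP_0)$. The result is an approximation of type $(i,j+1)$.

\emph{Step 4: Outer corrections.}
Suppose that an approximation satisfies, for some $i\ge1$,
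\begin{equation}\label{eq:smoothres}
\cN_1(\tilde U)\in\delta^i\cO,\qquad \nabla\Delta^{-1}\cN_2(\tilde U)\in\delta^i\cO .
\end{equation}
Corollary~\ref{cor:reg}(iii) gives $Z\in\delta^i\cO$ with $L_UZ=-\cN(\tilde U)$ and $\dot\zeta(-1)=0$. The new residual is
\[
\cN(\tilde U+Z)=\cN(\tilde U+Z)-\cN(\tilde U)-L_UZ .
\]
Each of its terms contains one factor from $Z$ and at least one more from $Z$ or $\tilde U-U$. By \eqref{eq:coeff}, these products lie in $\delta^{i+1}(\cO+\cP_{-1})$ before the divergence in $\cN_1$ is taken. The one exception is a product of a pressure and a cofactor matrix that both come from $\cO$. There we take the divergence first and use $\dv\cof\nabla\zeta=0$, which gives a term in $\delta^{i+1}\cO$.

Restoring $\cN_3=0$ changes $\tilde\Sigma$ and $S$ by terms in $\delta^{i+1}(\cO+\cP_{-1})$. We obtain an approximation of type $(i+1,-1)$. Its second residual is
\begin{equation}\label{eq:divform}
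\dv\Bigl(\bigl(\cof\nabla(\tilde X-X+\tfrac12\zeta)\bigr)^\top\zeta\Bigr).
\end{equation}

\emph{Step 5: Conclusion.}
We claim that for each $i\ge1$ and each prescribed order there is an approximation satisfying \eqref{eq:smoothres}. For $i=1$, start from $U^\flat$. For $i>1$, start from the claim for $i-1$ and apply Step~4. Then repeat Step~3 until \eqref{eq:PinO} places both residuals in $\delta^i\cO$ at the prescribed order. The number of repetitions depends only on that order. Only finitely many derivatives are lost, so it suffices to use the claim for $i-1$ at a high enough order.

It remains to bound $\nabla\Delta^{-1}\cN_2$. The leading layer and the inner corrections change $\cN_2$ by divergences of fields supported in the unit disc. By \eqref{eq:divform}, $\cN_2=\dv R+h$, where $R\in\delta^i\cO$ and $h$ is supported in the unit disc with zero integral. Then $h\in\delta^i\cO$. The Poincar\'e inequality gives $\|\nabla\Delta^{-1}h\|_2\le C\|h\|_2$, and likewise for the derivatives of $h$. This proves the claim.

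Take $i>K$ and an order large compared with $m$. Let $Z^{\rm out}$ and $Z^{\rm in}$ be the parts of $\tilde U-U^\flat$ in $\delta\cO$ and in $\delta(\cP_1\times\cP_0\times\cP_0)$. The stated bounds follow from \eqref{eq:order}, because each derivative of a profile costs at most $\delta^{-1}$.
\end{proof}

\section{Proof of the blow-up theorems}\label{sec:proof}

\subsection{Correction to an exact solution}

\begin{proposition}\label{prop:step}
For every $s$ there is $M_*(s)$ with the following property. If $M\ge M_*(s)$ and $U\in\cC(M)$, there is $U'\in\cC(M')$, with $M'\ge\frac12M^{11/10}\ge2M$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the $\cX^s$ norm of $U'-U$ on the time interval $[-1,-t_M]$ is at most $\delta^{1/3}$;
\item the least eigenvalue of $\sigma'(t,0)$ is at most $-M/2$ for $|t|\le t_M$;
\item at every time, $(\dot X'-\dot X,A'-A,\sigma'-\sigma)$ has norm at most $\delta^{1/3}$ in $L^2$ and at most $M^2$ in $L^\infty$.
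\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $s$ is at least $5$, and at least the index $m'$ of Corollary~\ref{cor:reg} for $m=4$. Take $\tilde U$ from Proposition~\ref{prop:expansion}, with $K$ large in terms of $s$ and with $m=K+2s+10$. Below, $C_s$ does not depend on $K$. In particular $\Theta_{s+1}(\tilde U)\le\delta^{-C_s}$.

\emph{Step 1: Smoothing the final value.}
We have $\|\tilde U(0)\|_{H^{m-1}}\le C\delta^{-m-1}$. The part of $\tilde U(0)$ with frequencies $|\xi|>\delta^{-2}$ thus has $H^{s+2}$ norm at most
\[
C\delta^{2(m-s-3)-m-1}\le\delta^K .
\]
Subtract this part from $\tilde U$ at all times, and keep the name $\tilde U$. Now $\tilde U(0)$ has Fourier support in $|\xi|\le\delta^{-2}$, and $\|\cN(\tilde U)\|_{\cY^{s+1}}\le\delta^{K-C_s}$.

\emph{Step 2: Restoring incompressibility.}
Put $h=\det\tilde F-1$. For a vector field $\psi$,
\[
\det\nabla(\tilde X+\tilde F\psi)=1+h+\dv\bigl((1+h)\psi\bigr)+\det\nabla(\tilde F\psi).
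\]
We therefore solve
\[
\psi=-\nabla\Delta^{-1}\bigl(h+\dv(h\psi)+\det\nabla(\tilde F\psi)\bigr).
\]
By Lemma~\ref{lem:product}, iteration from $\psi=0$ converges in $\cZ^s$, with $\|\psi\|_{\cZ^s}\le\delta^{K-C_s}$. All iterates satisfy $\dot\psi(-1)=0$.

The iteration acts at each time separately. At $t=0$ its coefficients have Fourier support in $|\xi|\le2\delta^{-2}$. By the last part of Lemma~\ref{lem:product}, it also converges there in the norm $\|e^{\delta^2|\nabla|}\cdot\|_{H^3}$. Thus $\hat U=\tilde U+(\tilde F\psi,0,0)$ is admissible, and
\[
\|\cN(\hat U)\|_{\cY^s}\le\delta^{K-C_s},\qquad \Theta_s(\hat U)+\|e^{\delta^2|\nabla|}\hat U(0)\|_2\le\delta^{-C_s}.
\]

\emph{Step 3: Removing the residual.}
The triple $\hat U$ satisfies \eqref{eq:near}, with the inner pressure as $q_1$ and the outer pressure as $q_2$. Lemma~\ref{lem:geometry} gives $\lambda(\hat U)\le1/8$. By Proposition~\ref{prop:inverse}, $\|L_{\hat U}^{-1}\|\le\delta^{-C_s}$.

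For $Z\in\cX_0^s$ we have $\cN(\hat U+Z)\in\cY_0^s$. If $K$ is large enough, Lemma~\ref{lem:product} shows that
\[
Z\longmapsto Z-L_{\hat U}^{-1}\cN(\hat U+Z)
\]
is a contraction of a ball of radius $\delta^{K-C_s}$ in $\cX_0^s$. Its fixed point $Z=(\zeta,q,\vs)$ gives an admissible solution $U'=\hat U+Z$ with $U'(0)=\hat U(0)$.

\emph{Step 4: Verification.}
Corollary~\ref{cor:reg}(i) and the bound for $[\tilde U]_4$ give $\|\nabla q\|_{H^4(I\times\Omega)}\le\delta^{-C_s}$. Interpolating with $\|\nabla q\|_{L^2(I\times\Omega)}\le\delta^{K-C_s}$, we obtain $\|\nabla q\|_{L^\infty}\le\delta$ for large $K$. Hence $U'$ also satisfies \eqref{eq:near}. Lemma~\ref{lem:geometry} yields (H2)--(H4) with $M'\sim M^{11/10}$, as well as (ii).

Since $11/2100>1/200$, we have $\delta^{-C_s}\le\exp(M'^{1/210})$ for large $M$. Thus (H1) holds too, and $U'\in\cC(M')$.

On $[-1,-t_M]$, the difference $U'-U$ consists of $Z^{\rm out}$ and the three corrections above. This proves (i). The leading layer occupies a set of area at most $4\delta$, so the $L^2$ norms in (iii) are $O(\delta^{1/2}\Lambda^C)$. The $L^\infty$ bounds follow from Lemma~\ref{lem:geometry} and $|\dot X'-\dot X|\le\delta\Lambda^C$.
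\end{proof}

\subsection{Passage to the limit}
Fix $s_0\ge5$, and suppose that $U_0\in\cC(M_0)$ with $M_0\ge M_*(s_0)$. Choose integers $s_n\ge s_0$ that tend to infinity so slowly that $M_*(s_n)\le2^nM_0$. The class $\cC(M)$ does not depend on $s$. We can therefore apply Proposition~\ref{prop:step} repeatedly, with $s=s_n$ at stage $n$. This produces $U_n\in\cC(M_n)$ with $M_n\ge2^nM_0$. Let $\Lambda_n$, $\delta_n$ and $t_n=t_{M_n}$ be the corresponding scales.

Each $U_n-U_\infty$ belongs to every $\cX^s$, by Corollary~\ref{cor:reg}. We have $t_n\to0$, $s_n\to\infty$ and $\sum_n\delta_n^{1/3}<\infty$. By (i), the sequence converges in every $\cX^s$ on every compact subinterval of $[-1,0)$. Its limit $U$ satisfies $\cN(U)=0$ and $\dot X(-1)=0$. It gives a solution of \eqref{eq:scaled} with
\[
u(-1)=0,\qquad u,\ \bar\sigma-G\Id\in C([-1,0);H^\infty).
\]
We record three properties of this solution.

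First, let $-t_n\le t\le-t_{n+1}$. By (i) and (H1),
\[
|\sigma(t,0)-\sigma_{n+1}(t,0)|\le\sum_{k>n}\Lambda_k^C\delta_k^{1/3}\longrightarrow0\qquad(n\to\infty).
\]
By (ii), it follows that
\begin{equation}\label{eq:blow}
\text{the least eigenvalue of }\sigma(t,0)\text{ tends to }-\infty\text{ as }t\uparrow0 .
\end{equation}

Second, (iii) and interpolation give, for $2\le p<\infty$,
\begin{equation}\label{eq:Lp}
\sup_{t<0}\|(\dot X-\dot X_0,\,A-A_0,\,\sigma-\sigma_0)(t)\|_{L^p}\le\sum_n\delta_n^{2/(3p)}M_n^2<\infty .
\end{equation}

Third, suppose that $X_0=\id$. By (i), both $X(-1)-\id$ in $H^{s_0+1}$ and $(\Sigma-\Sigma_0)(-1)$ in $H^{s_0}$ are $O(\delta_0^{1/3})$. The usual estimates for products and compositions then give
\begin{equation}\label{eq:data}
\|\bar\sigma(-1)-\Sigma_0(-1)\|_{H^{s_0-1}}\le\Lambda_0^{C}\delta_0^{1/3},
\end{equation}
with $C$ depending only on $s_0$. The right side tends to zero as $M_0\to\infty$.

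\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:torus}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumptions on $T$ give $a\le1$ and $\mu\le G\le10^{-3}$ in \eqref{eq:param}. Let $M_0$ be large and put $r_0=\Lambda_0^{-1/10}$. On $\R^2$, set $g(y)=e^{-|y|^2/r_0^2}$. On $\T^2$, let $g$ be the periodization of this function, normalized so that $g(0)=1$. Define
\[
X_0=\id,\qquad p_0=G-(M_0+G)e^{-at}g(y),\qquad \Sigma_0=p_0\Id .
\]
This is an admissible solution with $A_0=0$ and $\sigma_0(0,0)=-M_0\Id$, so (H2) and (H3) hold. The left side of (H1) is $O(M_0r_0^{-4})$, which is less than $\Lambda_0$ for large $M_0$. By \eqref{eq:null} and $p_0\le G$,
\[
\cQ_t(\eta)=2\int p_0\,D(\eta):D(\eta)\,dx\le G\|\nabla\eta\|_2^2 .
\]
The left side of \eqref{eq:lam2} is at most $100\mu\le1/10$. Hence $\lambda(U_0)\le1/10$, and $U_0\in\cC(M_0)$ for large $M_0$.

Apply the limiting construction with $s_0=5$ and return to physical variables. The blow-up of the stress is \eqref{eq:blow}. If $\int_0^T\|\nabla u\|_{L^\infty}\,dt$ were finite, the stress equation would keep $\tau$ bounded. This proves (i). Part (ii) follows from \eqref{eq:Lp}, because $X(t)$ preserves area.

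By \eqref{eq:data}, $\tau_0$ differs from a multiple of $g\,\Id$ by a term that tends to zero in $H^4$ as $M_0\to\infty$. The multiple is $O(M_0)$. We have $M_0\|g\|_{H^\theta}\le CM_0r_0^{1-\theta}\to0$, and $M_0g\to0$ uniformly on $|x|\ge\varepsilon$. Taking $M_0$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
It suffices to treat $c<0$, since $c=0$ follows by approximation. Let first $d=2$. Here $a=\mu=0$, so $T$ may be as large as we wish. Put
\[
M_0=|c|G,\qquad U_0=(\id,0,-M_0\Id).
\]
The quantities $M_0$, $G$ and $\varrho^{-1}$ are fixed multiples of $T$. Thus (H1) holds for large $T$. Conditions (H2) and (H3) are immediate, and $\lambda(U_0)=0$. Hence $U_0\in\cC(M_0)$.

For any given $s_0$, take $T$ large and apply the limiting construction. The solution blows up by \eqref{eq:blow}. By \eqref{eq:data}, its initial stress is as close to $\tau_c$ in $H^{s_0-1}$ as we wish.

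For $d\ge3$, regard this solution as a function of $(x_1,x_2)$. Extend the velocity by zero components, and extend the stress by the corresponding constant diagonal block of $\tau_c$. The result solves \eqref{eq:OB} on $\T^d$.
\end{proof}

\begin{remark}\label{rem:besov}
Let $a=0$ and $\Omega=\R^2$. The construction then changes $\Sigma$ only through the removal of high frequencies in Proposition~\ref{prop:step}. So the low frequencies of $\Sigma-G\Id$ are those of a Gaussian. With $\zeta=X(-1)-\id$, we have
\[
\bar\sigma(-1)-G\Id=(\Sigma-G\Id)+G(\nabla\zeta+\nabla\zeta^\top)\quad\text{modulo }L^1 .
\]
Indeed, the other terms of $F\Sigma F^\top-G\Id$ contain two $L^2$ factors, and composition with $X(-1)^{-1}$ changes an $H^1$ function by an $L^1$ function. The low frequencies of $\tau_0$ therefore lie in $\dot B^{-1}_{2,\infty}$. Since $\tau_0\in H^\infty$, it belongs to $\dot B^0_{2,1}\cap\dot B^1_{2,1}$, the critical space of \cite{CH,CFLW}.
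\end{remark}

\appendix
\section{Product estimates}\label{app}

Write $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$.

\begin{lemma}\label{lem:product}
Let $r\ge3$ and $0\le s\le r$ be integers. Then
\begin{equation}\label{eq:product}
\|fg\|_{\cZ^s}+\|\nabla\Delta^{-1}\{f,g\}\|_{\cZ^s}\le C\|f\|_{\cZ^r}\|g\|_{\cZ^s}.
\end{equation}
Each multilinear term of the polynomial $Z\mapsto\cN(U_\infty+Z)$ is bounded into $\cY^s$ when any one argument is in $\cX^s$ and the others are in $\cX^r$. Its norm is at most $C(1+\varrho+G)$.

For functions of $y$ alone, \eqref{eq:product} also holds with every norm replaced by $\|e^{\rho|\nabla|}\cdot\|_{H^3}$, uniformly in $\rho\ge0$.
\end{lemma}

\begin{proof}
We use two standard facts. First, $H^n\cdot H^j\subset H^j$ for $n\ge2$ and $|j|\le n$. Second, $g\in\cZ^s$ implies $g\in C(I;H^{s+1})$ and $\dot g\in C(I;H^s)$. With the Leibniz rule, they give the estimate for $fg$.

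Next,
\[
\{f,g\}=\dv(g\nabla^\perp f)=-\dv(f\nabla^\perp g).
\]
The $H^1H^{s+1}$ norm of $\nabla\Delta^{-1}\{f,g\}$ is thus controlled by $\|g\nabla^\perp f\|_{H^1L^2}+\|\{f,g\}\|_{H^1H^s}$. Moreover,
\[
\partial_t^2\{f,g\}=\dv\bigl(\ddot g\,\nabla^\perp f+2\dot g\,\nabla^\perp\dot f-\ddot f\,\nabla^\perp g\bigr),
\]
and the field in parentheses is bounded in $L^2H^{s-1}$. Since $\nabla\Delta^{-1}\dv$ is bounded on every Sobolev space, \eqref{eq:product} follows.

This estimate covers $\cN_2=\dv\zeta+\{\zeta^1,\zeta^2\}$. The nonlinear pressure term of $\cN_1$ is $(\cof\nabla\zeta)\nabla q$, which is bounded in $L^2H^{s-1}$. The other nonlinear terms of $S$ and $\cN_3$ are products of $\nabla\zeta$, $\vs$ and at most one factor $\nabla\dot\zeta$. They are bounded in $L^2H^s$. The linear terms are immediate.

The last statement follows from the same product estimates on the Fourier side and the inequality $e^{\rho|\xi|}\le e^{\rho|\xi-\xi'|}e^{\rho|\xi'|}$.
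\end{proof}

\end{document}
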